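\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Surfaces and semiprojective C*-algebras]{The C*-algebras of the sphere and of the torus are inductive limits of semiprojective C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
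Blackadar's question, whether a separable C*-algebra is an inductive limit of semiprojective C*-algebras, is answered affirmatively for $C(X)$ when $X$ is the two-sphere, the two-torus, the projective plane or the Klein bottle. No stabilization is needed. For the sphere and the torus the building blocks are given by explicit generators and one norm inequality. They are shown to be semiprojective by opening a gap in this inequality.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification.} 46L05, 46L85.\\
{\it Key words and phrases.} Semiprojectivity, inductive limits, shape theory, soft torus, almost commuting operators.

\section{Introduction}

Blackadar proved in \cite{bla} that every separable C*-algebra is the limit of a sequence in which each connecting map is semiprojective. He asked (\cite{bla}, 4.4) whether the algebras of the sequence can themselves be chosen semiprojective. Recall that a separable C*-algebra $P$ is semiprojective if, whenever $J_1\subseteq J_2\subseteq\cdots$ are ideals of a C*-algebra $B$ and $J$ is the closure of their union, every *-homomorphism $P\to B/J$ lifts to some $B/J_n$.

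The present article answers this question for the closed surfaces of non-negative Euler characteristic.

By a theorem of S{\o}rensen and Thiel (\cite{st}), $C(X)$ is semiprojective exactly when $X$ is an absolute neighbourhood retract of dimension at most one. Commutative building blocks therefore cannot produce a surface. Loring and Shulman (\cite{ls}) showed that the cone over any separable C*-algebra is an inductive limit of projective C*-algebras. The closest earlier work is that of Thiel (\cite{thi}). He proved that the class of inductive limits of semiprojective C*-algebras is closed under shape domination, and that it contains the stabilization $C_0(\R^2)\otimes\mathbb{K}$. To our knowledge the question has remained open for $C_0(\R^2)$ itself, and for $C(X)$ with $X$ any closed surface. The familiar decomposition of $C(\T^2)$, into the soft tori of Exel (\cite{exe}), does not answer it: these algebras have the lifting property (\cite{es}), but they are not semiprojective.

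Our approach resembles a step in the classification theorem of Elliott and Ivanescu (\cite{ei}). There a homomorphism between building blocks exists only if a certain inequality holds exactly, and an example shows that an approximate inequality is not enough (\cite{ei}, Section 5.1). The remedy is to change the maps slightly so that a non-zero gap appears, which then absorbs the error (\cite{ei}, Sections 8 and 9). Here a gap plays a similar role for the inequalities which define a universal C*-algebra.

The first step is a Lifting Theorem (Section 4). If the solutions of a system of inequalities can be moved so as to open a gap, then the universal C*-algebra of the system is semiprojective. The motion is carried out along a quasicentral approximate unit, a device which goes back to \cite{ch} and \cite{voi2}. The iteration which follows is modelled on the treatment of homogeneous relations in \cite{ls}, where the motion is a rescaling.

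In \cite{ei} the gap comes from simplicity, which is not available here. In Section 5 it is shown, by the usual argument for Lagrange multipliers, that a gap can be opened unless certain critical functionals exist. These are excluded in two different ways.

For the sphere (Section 6) we relax Connes's description of $C(S^2)$ by a projection in the $2\times 2$ matrices (\cite{con}). A critical functional gives a fuzzy sphere in the sense of \cite{mad}. Fuzzy spheres occur only at a discrete set of values of the parameter, and it suffices to avoid this set.

For the torus (Section 7) every value of the parameter is critical, because of the rotation algebras. We therefore perturb the eigenvalues of one of the two unitaries by a diffeomorphism of the circle which is mode locked in the sense of Arnold (\cite{arn}). A critical functional would then give an automorphic measure, of the kind studied in \cite{dy}, and this diffeomorphism has none with the required exponent.

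The two non-orientable surfaces are treated by symmetry in Section 8, and the inductive limits are assembled in Section 9. The last section gives some consequences and says what is left open. In particular, Blackadar's question is not settled here in general.

\section{The building blocks}

Homomorphisms are *-homomorphisms, and $x>0$ means that $x$ is positive and invertible. The following standard facts will be used (\cite{bla}, Section 2; \cite{lor}, Chapter 14).
\begin{enumerate}
\item[(S1)] Semiprojectivity of a unital C*-algebra may be tested on unital algebras $B$ and unital homomorphisms. Projections and unitaries of $B/J$ lift to projections and unitaries of some $B/J_n$.
\item[(S2)] If $P$ is unital and semiprojective and $p\in M_r(P)$ is a full projection, then $pM_r(P)p$ is semiprojective.
\item[(S3)] A separable C*-algebra is semiprojective if and only if its unitization is. Finite direct sums of separable semiprojective C*-algebras are semiprojective.
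\end{enumerate}

Let $\A$ be a separable unital C*-algebra and let $y_1,\dots,y_m\in\A$ be self-adjoint. Denote by $\A[y\geq0]$ the quotient of $\A$ by the ideal generated by the negative parts of the $y_j$, and by $\pi$ the quotient map. A homomorphism $\psi$ on $\A$ factors through $\pi$ exactly when $\psi(y_j)\geq0$ for all $j$.

Let $\G$ be the universal unital C*-algebra generated by the entries of a projection $q=(q_{ij})\in M_2(\G)$. Let $\F$ be the universal C*-algebra generated by two unitaries $u$ and $v$. Both are semiprojective by (S1). For a $2\times2$ matrix $a$ over an algebra, put $\Tr a=a_{11}+a_{22}$.

\begin{definition}
Put $d=\Tr q-1\in\G$. For $\delta\geq0$, let $S_\delta$ be the universal quotient of $\G$ in which
\[
\|q_{11}+q_{22}-1\|\leq\delta .
\]
Thus $S_\delta=\G[y\geq0]$, where $y_\pm=\delta\mp d$.
\end{definition}

\begin{definition}
Let $k\geq5$ be an integer, and define a diffeomorphism $R=R_k$ of the circle by
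\[
R(e^{ix})=\exp\Big(i\Big(x+\frac{\sin kx}{2k}\Big)\Big).
\]
Let $T_k$ be the universal quotient of $\F$ in which
\[
\|v^*uv-R_k(u)\|\leq2\sin(\pi/k).
\]
\end{definition}

When dealing with $T_k$ we write
\begin{equation}\label{torus}
\delta=2\pi/k,\quad u'=v^*uv,\quad W=R(u)^*u',\quad y_\pm=\mp\im(e^{\mp i\delta}W).
\end{equation}
The defining inequality says that the spectrum of the unitary $W$ lies in the arc $\{e^{i\alpha}:|\alpha|\leq\delta\}$. At a point $e^{i\alpha}$ of the spectrum, $y_\pm$ takes the value $\sin(\delta\mp\alpha)$. Since $0<\delta<\pi/2$, the arc is exactly the set where both values are non-negative. Thus $T_k=\F[y\geq0]$. On the arc, $y_\pm$ vanishes only at $e^{\pm i\delta}$.

\section{The results}

The main result is the following.

\begin{theorem}\label{main}
Let $X$ be the two-sphere, the two-torus, the real projective plane or the Klein bottle. Then $C(X)$ is the inductive limit of a sequence of separable unital semiprojective C*-algebras, with surjective connecting maps.
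\end{theorem}

It rests on the semiprojectivity of the building blocks.

\begin{theorem}\label{blocks}
\leavevmode
\begin{enumerate}
\item If $\delta>0$ and $1/\delta$ is not an integer, then $S_\delta$ is semiprojective.
\item For every integer $k\geq5$, the algebra $T_k$ is semiprojective.
\end{enumerate}
\end{theorem}

\section{Exact inequalities and the Lifting Theorem}

In this section and the next, $\A$ is a separable unital C*-algebra, $y_1,\dots,y_m$ are self-adjoint elements of $\A$, and $P=\A[y\geq0]$.

\begin{definition}
A \emph{deformation} of $\A$ is a point-norm continuous path $(\theta_t)_{t\geq0}$ of unital endomorphisms with $\theta_0=\mathrm{id}$. It \emph{opens a gap} if there is $t_0>0$ such that $\pi\theta_t(y_j)>0$ for all $j$ and all $0<t\leq t_0$.
\end{definition}

\begin{theorem}\label{lift}
If $\A$ is semiprojective and some deformation of $\A$ opens a gap, then $P$ is semiprojective.
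\end{theorem}

\begin{proof}
All homomorphisms in this proof are unital.

\smallskip
\noindent{\bf Step 1. The gap absorbs an error.}
We claim that for each $t\in(0,t_0]$ there is $\eta(t)>0$ with the following property: if $\psi$ is any homomorphism on $\A$ with $\psi(y_j)\geq-\eta(t)$ for all $j$, then $\psi\theta_t(y_j)\geq0$ for all $j$.

If not, there are homomorphisms $\psi_n:\A\to B_n$ with $\psi_n(y_j)\geq-1/n$ for all $j$, each of which violates the conclusion. The induced homomorphism into $\prod B_n/\bigoplus B_n$ factors through $\pi$. So it sends each $\theta_t(y_j)$ to a positive invertible element. Hence $\psi_n\theta_t(y_j)>0$ for all $j$ and all large $n$, a contradiction.

\smallskip
\noindent{\bf Step 2. Reducing the error without changing the quotient.}
Let $B$ be separable and unital, let $J$ be an ideal, and let $\rho:B\to B/J$ be the quotient map. Let $t\in(0,t_0]$, and let $\psi:\A\to B$ satisfy
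\[
\rho\psi(y_j)\geq0,\qquad\psi(y_j)\geq-\eta(t)\qquad(1\leq j\leq m).
\]
Given $\epsilon>0$ and a finite set $F\subset\A$, we construct $\psi':\A\to B$ such that $\rho\psi'=\rho\psi$, $\psi'(y_j)\geq-\epsilon$ for all $j$, and
\begin{equation}\label{move}
\|\psi'(a)-\psi(a)\|\leq\max_{s\leq t}\|\theta_s(a)-a\|+\epsilon,\qquad a\in F.
\end{equation}

Choose an approximate unit $(e_n)$ of positive contractions for $J$ which is quasicentral in $B$. Its class $e$ in $\ell^\infty(B)/c_0(B)$ commutes with $B$. So there is a homomorphism
\[
\Lambda:C([0,1],B)\to\ell^\infty(B)/c_0(B),\qquad f\otimes b\mapsto f(e)b.
\]
For $b\in J$ we have $f(e_n)b\to f(1)b$. Hence $\Lambda$ vanishes on $C_0([0,1),J)$.

Define $\Theta:\A\to C([0,1],B)$ by $\Theta(a)(s)=\psi\theta_{st}(a)$. The negative part of $\Theta(y_j)$ vanishes at $s=1$, by Step 1. It takes its values in $J$, because $\rho\psi$ factors through $\pi$ and $\pi\theta_{st}(y_j)\geq0$. Therefore
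\begin{equation}\label{pos}
\Lambda\Theta(y_j)\geq0.
\end{equation}

Let $E$ be the C*-algebra of bounded sequences $(b_n)$ in $B$ for which $\rho(b_n)$ does not depend on $n$. Then $E\cap c_0(B)=c_0(J)$, so that $E/c_0(J)$ is a subalgebra of $\ell^\infty(B)/c_0(B)$. Since $\rho(f(e_n)b)=f(0)\rho(b)$, the range of $\Lambda$ lies in $E/c_0(J)$, and the image of $\Lambda\Theta(a)$ in $B/J$ is $\rho\psi(a)$.

The ideal $c_0(J)$ of $E$ is the closure of the increasing union of the ideals $\bigoplus_{n\leq N}J$. As $\A$ is semiprojective, $\Lambda\Theta$ lifts to the quotient of $E$ by one of them. This gives homomorphisms $\psi_n:\A\to B$, $n>N$, which represent $\Lambda\Theta$ and satisfy $\rho\psi_n=\rho\psi$. By \eqref{pos}, the negative parts of the $\psi_n(y_j)$ tend to zero. Moreover,
\[
\limsup_n\|\psi_n(a)-\psi(a)\|=\|\Lambda(\Theta(a)-1\otimes\psi(a))\|\leq\max_{s\leq t}\|\theta_s(a)-a\|.
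\]
So $\psi'=\psi_n$ has the required properties for large $n$.

\smallskip
\noindent{\bf Step 3. Passing to the limit.}
Choose increasing finite sets $F_n\subset\A$ with dense union. Choose $t_n\in(0,t_0]$ such that $\|\theta_s(a)-a\|\leq2^{-n}$ for $a\in F_n$ and $s\leq t_n$.

Let $\varphi:P\to B/J$ be given, where $J$ is the closure of an increasing union of ideals $J_N$. Lift $\varphi\pi$ to $\psi_1:\A\to B/J_N$. The negative parts of the $\psi_1(y_j)$ vanish in $B/J$. After increasing $N$ we may therefore assume that $\psi_1(y_j)\geq-\eta(t_1)$.

We now work in the separable algebra $\psi_1(\A)$, with the ideal $\psi_1(\A)\cap(J/J_N)$. Apply Step 2 repeatedly, at the $n$th stage with $t=t_n$, $F=F_n$ and $\epsilon=\min(2^{-n},\eta(t_{n+1}))$. This gives lifts $\psi_2,\psi_3,\dots$ of $\varphi\pi$ with
\[
\psi_{n+1}(y_j)\geq-2^{-n},\qquad\|\psi_{n+1}(a)-\psi_n(a)\|\leq2^{1-n}\quad(a\in F_n).
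\]
They converge pointwise to a lift $\psi:\A\to B/J_N$ with $\psi(y_j)\geq0$ for all $j$. Thus $\psi$ factors through $P$ and gives a lift of $\varphi$.
\end{proof}

\subsection{Without a gap the conclusion can fail}\label{fail}

The following application of the matrices of Voiculescu (\cite{voi1}) and the determinant argument of Exel and Loring (\cite{el}) shows why $R_k$ appears in the definition of $T_k$.

Let $0<\delta<\pi/2$, and consider the soft torus, defined by
\[
\|v^*uv-u\|\leq2\sin(\delta/2).
\]
Choose rational multiples $\alpha_n>\delta$ of $2\pi$ converging to $\delta$, and unitary matrices $u_n,v_n$ with $v_n^*u_nv_n=e^{i\alpha_n}u_n$. These define a homomorphism from the soft torus to the product of the matrix algebras modulo their direct sum. A lift would give, for large $n$, exact solutions of the inequality whose distance from $(u_n,v_n)$ tends to zero.

The commutator $u^*v^*uv$ of two unitary matrices has determinant one. So the trace of its logarithm lies in $2\pi i\Z$, and is constant along a short path of pairs starting at $(u_n,v_n)$. For the exact solution the normalized trace of the logarithm would therefore be $i\alpha_n$, although the logarithm has norm at most $\delta$. Hence the soft torus is not semiprojective.

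\section{Getting a non-zero gap}

By a \emph{family of variations} we mean a real vector space $V$ and a deformation $\theta^\xi$ of $\A$ for each $\xi\in V$, such that the norm derivatives
\[
D_j\xi=\frac{d}{dt}\Big|_{t=0}\theta_t^\xi(y_j)
\]
exist and are linear in $\xi$. We use the same letter for an element of $\A$ and for its image in $P$.

\begin{definition}
A vector $\xi\in V$ is \emph{inward} if there is $c>0$ such that $\pi\theta^\xi_t(y_j)\geq ct$ for all $j$ and all small $t>0$. A \emph{critical system} is a tuple $(\omega_1,\dots,\omega_m)$ of positive functionals on $P$, not all zero, such that
\[
\omega_j(y_j)=0\quad(1\leq j\leq m),\qquad\sum_j\omega_j(D_j\xi)=0\quad(\xi\in V).
\]
\end{definition}

If $\xi$ is inward, then $\theta^\xi$ opens a gap.

\begin{lemma}\label{gap}
The sum of two inward vectors is inward. If there is no critical system, then there is an inward vector.
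\end{lemma}

\begin{proof}
We first show that $\xi$ is inward if and only if, for some $C\in\R$,
\begin{equation}\label{inward}
D_j\xi+Cy_j>0\quad\text{in }P\qquad(1\leq j\leq m).
\end{equation}
In $P$ we have $y_j\geq0$ and
\[
\pi\theta_t^\xi(y_j)=(1-Ct)y_j+t(D_j\xi+Cy_j)+o(t),
\]
so \eqref{inward} is sufficient. Conversely, if $\xi$ is inward, then $y_j+tD_j\xi\geq ct/2$ for all $j$ and some small $t>0$, and we take $C=1/t$. The first assertion follows, since \eqref{inward} is preserved by addition.

The tuples $(D_j\xi+Cy_j)_j$, with $\xi\in V$ and $C\in\R$, form a subspace of the self-adjoint part of $P^m$. Suppose that it misses the open convex cone of positive invertible elements. By the Hahn--Banach theorem there is a non-zero positive functional $(\omega_j)_j$ on $P^m$ which vanishes on this subspace. Taking $\xi=0$ gives $\sum\omega_j(y_j)=0$, and each term is non-negative, hence zero. So $(\omega_j)_j$ is a critical system.
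\end{proof}

Two facts about functionals on a C*-algebra $P$ will be used. If $\omega$ is positive, with support $p\in P^{**}$, and $\omega(y)=0$ for some $y\geq0$, then $yp=0$. Also, a self-adjoint functional can be written in only one way as a difference of positive functionals with orthogonal supports (the Jordan decomposition; see \cite{tak}, III.4).

\section{The sphere}

The following calculation is well known (cf.\ \cite{con}, \cite{mad}).

\begin{lemma}\label{fuzzy}
Let $B$ be a non-zero unital C*-algebra. Let $q\in M_2(B)$ be a projection such that $\Tr q-1$ is a scalar $\lambda$. Then either $\lambda=0$ or $1/\lambda$ is an integer. Moreover, $S_0\cong C(S^2)$.
\end{lemma}

\begin{proof}
Write $2q-1=\lambda+\sum_{l=1}^3x_l\otimes\sigma_l$, where the $\sigma_l$ are the Pauli matrices and the $x_l\in B$ are self-adjoint. The equation $(2q-1)^2=1$ is equivalent to
\[
x_1^2+x_2^2+x_3^2=1-\lambda^2,\qquad[x_1,x_2]=2i\lambda x_3,
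\]
together with the cyclic permutations of the second relation. For $\lambda=0$ these are the defining relations of $C(S^2)$.

Suppose that $\lambda\neq0$, and represent $B$ unitally on a non-zero Hilbert space. The bounded self-adjoint operators $L_l=x_l/2\lambda$ satisfy $[L_1,L_2]=iL_3$ and its cyclic permutations. They therefore integrate to a unitary representation of $SU(2)$. On an irreducible subrepresentation, of dimension $k$ say, the Casimir operator $\sum L_l^2$ equals $(k^2-1)/4$. It also equals $(\lambda^{-2}-1)/4$, whence $|\lambda|=1/k$.
\end{proof}

Let $V$ be the self-adjoint part of $M_2(\G)$. For $K\in V$, define a deformation of $\G$ by applying $\theta^K_t$ entrywise:
\[
\theta^K_t(q)=e^{itK}qe^{-itK}.
\]
This is a family of variations, with $D_\pm K=\mp\Tr(i[K,q])$.

\begin{prop}\label{sphere}
If $\delta>0$ and $1/\delta$ is not an integer, then there is no critical system on $S_\delta$.
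\end{prop}

\begin{proof}
Let $(\omega_+,\omega_-)$ be a critical system, with supports $p_\pm$. Since $\omega_\pm(y_\pm)=0$, we have $dp_\pm=\pm\delta p_\pm$. In particular $p_+$ and $p_-$ are orthogonal.

The functionals $\omega_\pm\circ\Tr$ on $M_2(S_\delta)$ are positive and have supports $p_\pm\otimes1$. So they form the Jordan decomposition of their difference $\phi$. Criticality says that $\phi(Kq)=\phi(qK)$ for all self-adjoint $K\in M_2(S_\delta)$, and hence for all $K$. Thus $\phi$ is invariant under conjugation by the symmetry $2q-1$.

By uniqueness of the Jordan decomposition, $p_\pm\otimes1$ commutes with $2q-1$. So $p_\pm$ commutes with the generators $q_{ij}$, and is central in $S_\delta^{**}$. One of the two projections is non-zero. Cutting down by it gives a projection in the $2\times2$ matrices over a non-zero algebra for which $\Tr q-1=\pm\delta$. This contradicts Lemma \ref{fuzzy}.
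\end{proof}

The first part of Theorem \ref{blocks} follows from Proposition \ref{sphere}, Lemma \ref{gap} and Theorem \ref{lift}.

\begin{remark}
For $\delta=1/k$, the trace of the $k$-dimensional fuzzy sphere does give a critical system. We make no claim about the semiprojectivity of $S_{1/k}$ for $k\geq2$.
\end{remark}

\section{The torus}

Fix $k\geq5$ and keep the notation \eqref{torus}. The map $R$ is the restriction to the circle of the function $z\exp((z^k-z^{-k})/4k)$, which is holomorphic away from zero. Put
\[
\mu(z)=zR'(z)/R(z),\qquad\text{so that}\qquad\mu(e^{ix})=1+\tfrac12\cos kx.
\]

Let $V$ be the space of pairs $\xi=(g,h)$ of self-adjoint elements of $\F$, and put
\[
\theta^\xi_t(u)=ue^{itg},\qquad\theta^\xi_t(v)=ve^{ith}.
\]
The Laurent series of $R(ue^{itg})$ may be differentiated term by term. Since this is a path of unitaries, its derivative at $t=0$ has the form $iR(u)G$, where $G$ is self-adjoint and depends linearly on $g$. The derivative of $\theta^\xi_t(u')$ at $t=0$ is $iu'(h-u'^*hu'+v^*gv)$. Hence that of $\theta^\xi_t(W)$ is $iWA(\xi)$, where
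\begin{equation}\label{A}
A(\xi)=h-u'^*hu'+v^*gv-W^*GW.
\end{equation}
So we have a family of variations, with $D_\pm\xi=\mp\re(e^{\mp i\delta}WA(\xi))$.

\begin{prop}\label{tor}
There is no critical system on $T_k$.
\end{prop}

\begin{proof}
Let $(\omega_+,\omega_-)$ be a critical system, with supports $p_\pm$, and put $\omega=\omega_+-\omega_-$. On the spectrum of $W$ in $T_k$, the function $y_\pm$ vanishes only at $e^{\pm i\delta}$. Hence $Wp_\pm=p_\pm W=e^{\pm i\delta}p_\pm$. So $p_+$ and $p_-$ are orthogonal, and
\begin{equation}\label{W}
\omega_\pm(Wb)=\omega_\pm(bW)=e^{\pm i\delta}\omega_\pm(b),\qquad b\in T_k.
\end{equation}
It follows that $\omega_\pm(D_\pm\xi)=\mp\omega_\pm(A(\xi))$. By \eqref{A} and \eqref{W}, criticality becomes
\begin{equation}\label{crit}
\omega(h-u'^*hu')+\omega(v^*gv)-\omega(G)=0
\end{equation}
for all self-adjoint $g$ and $h$.

\smallskip
\noindent{\bf Step 1. Varying $v$.}
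Let $Z_\pm$ be the centralizer of $\omega_\pm$, that is, the set of $a\in T_k$ with $\omega_\pm(ab)=\omega_\pm(ba)$ for all $b$. It is a unital sub-C*-algebra, and it contains $W$ by \eqref{W}.

Taking $g=0$ in \eqref{crit} shows that $\omega$ is invariant under conjugation by $u'$. By uniqueness of the Jordan decomposition, so are $\omega_+$ and $\omega_-$. Thus $u'\in Z_\pm$, and hence $R(u)=u'W^*\in Z_\pm$. As $R$ is a homeomorphism of the circle, $u\in Z_\pm$.

\smallskip
\noindent{\bf Step 2. Varying $u$.}
For $n\in\Z$, the derivative of $(ue^{itg})^n$ at $t=0$ is a sum of $|n|$ terms of the form $\operatorname{sgn}(n)\,i\,u^agu^{n-a}$. Multiply it on the left by $R(u)^*$ and apply $\omega_\pm$. By Step 1 the result is $in\,\omega_\pm(R(u)^*u^ng)$. Summing over the Laurent series of $R$ gives
\[
\omega_\pm(G)=\omega_\pm(\mu(u)g).
\]
Taking $h=0$ in \eqref{crit}, we obtain $\omega(v^*gv)=\omega(\mu(u)g)$ for all $g\in T_k$.

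The functionals $g\mapsto\omega_\pm(v^*gv)$ are positive and have the orthogonal supports $vp_\pm v^*$. Since $\mu(u)\in Z_\pm$ and $\frac12\leq\mu\leq\frac32$, the functionals $g\mapsto\omega_\pm(\mu(u)g)$ are positive and dominated by $\frac32\omega_\pm$. So they too have orthogonal supports. Uniqueness of the Jordan decomposition now separates the two signs:
\begin{equation}\label{sep}
\omega_\pm(v^*gv)=\omega_\pm(\mu(u)g),\qquad g\in T_k.
\end{equation}

\smallskip
\noindent{\bf Step 3. Mode locking.}
Put $f(z)=\re z^k$, and take $g=f(u)$ in \eqref{sep}. Then $v^*gv=\re\,(R(u)W)^k$. Both $R(u)$ and $W$ lie in $Z_\pm$, so each factor $W$ can be moved to the end of the product and removed by \eqref{W}. As $k\delta=2\pi$, this gives
\[
\omega_\pm((R(u)W)^k)=e^{\pm ik\delta}\omega_\pm(R(u)^k)=\omega_\pm(R(u)^k).
\]
Therefore
\[
\omega_\pm\big((f\circ R-\mu f)(u)\big)=0.
\]
On the other hand, write $s=kx$. By Taylor's formula,
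\begin{align*}
(f\circ R-\mu f)(e^{ix})&=\cos(s+\tfrac12\sin s)-(1+\tfrac12\cos s)\cos s\\
&\leq-\tfrac12\sin^2s+\tfrac18-\tfrac12\cos^2s=-\tfrac38.
\end{align*}
Hence $\omega_+(1)=\omega_-(1)=0$, a contradiction.
\end{proof}

The second part of Theorem \ref{blocks} follows from Proposition \ref{tor}, Lemma \ref{gap} and Theorem \ref{lift}.

\section{Symmetric gaps}

Define automorphisms $\sigma$ of order two of $\G$ and of $\F$ by
\[
\sigma(q)=1-q\quad\text{(entrywise)},\qquad\sigma(u)=u^*,\quad\sigma(v)=-v.
\]
In the first case $\sigma(d)=-d$. In the second, $R(\bar z)=\overline{R(z)}$, and so $\sigma(W)=R(u)u'^*=R(u)W^*R(u)^*$. In both cases
\begin{equation}\label{sym}
\sigma(y_\pm)=ay_\mp a^*
\end{equation}
for a unitary $a$, namely $a=1$ or $a=R(u)$. Hence $\sigma$ passes to $S_\delta$ and to $T_k$.

\begin{prop}\label{cross}
If $P$ is one of the algebras of Theorem \ref{blocks}, then $P\rtimes_\sigma\Z_2$ is semiprojective.
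\end{prop}

\begin{proof}
Let $\A$ be $\G$ or $\F$, as appropriate, and let $s$ be the symmetry which implements $\sigma$. Then $P\rtimes\Z_2=(\A\rtimes\Z_2)[y\geq0]$. We check the two hypotheses of Theorem \ref{lift}.

The algebra $\G\rtimes\Z_2$ is universal for a symmetry $s$ and the entries of a $2\times2$ symmetry $2q-1$ which anticommutes with $s\otimes1$. The algebra $\F\rtimes\Z_2$ is universal for two symmetries $s$ and $su$ and a unitary $v$ which anticommutes with $s$. The symmetries $s$ and $su$ lift to some $B/J_n$ by (S1). Take a lift $b$ of $2q-1$ or of $v$, self-adjoint in the first case, and replace it by $(b-sbs)/2$. This is again a lift, and it anticommutes with the lift of $s$. After increasing $n$ it is invertible, and $b|b|^{-1}$ is a lift of the required kind. So $\A\rtimes\Z_2$ is semiprojective.

Define a linear involution $\xi\mapsto\xi^\sigma$ of $V$ by
\[
K^\sigma=\sigma(K),\qquad(g,h)^\sigma=(-u^*\sigma(g)u,\ \sigma(h)).
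\]
Evaluation on the generators shows that $\theta_t^{\xi^\sigma}=\sigma\theta_t^\xi\sigma$. By Propositions \ref{sphere} and \ref{tor} and Lemma \ref{gap}, there is an inward vector $\xi$. By \eqref{sym}, the element $\pi\theta_t^{\xi^\sigma}(y_\pm)$ is the image under $\sigma$ of a unitary conjugate of $\pi\theta_t^\xi(y_\mp)$. So $\xi^\sigma$ is inward too, and hence so is $\xi+\xi^\sigma$.

The deformation associated with $\xi+\xi^\sigma$ commutes with $\sigma$. It therefore extends to a deformation of $\A\rtimes\Z_2$ fixing $s$, and this extension opens a gap.
\end{proof}

\section{The inductive limit decomposition}

We now prove Theorem \ref{main}. If $\A/I_1\to\A/I_2\to\cdots$ is a sequence of quotients by increasing ideals, its limit is the quotient of $\A$ in which all the corresponding relations hold.

\smallskip
\noindent{\bf Step 1. The sphere.}
Put $\delta_n=2/(2n+1)$. The algebras $S_{\delta_n}$ are semiprojective by Theorem \ref{blocks}. They form such a sequence, and its limit is $S_0\cong C(S^2)$.

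\smallskip
\noindent{\bf Step 2. The torus.}
We have $\|R_k(u)-u\|\leq1/(2k)$ and $4/k\leq2\sin(\pi/k)\leq2\pi/k$. Hence in $T_{2k}$,
\begin{align*}
\|v^*uv-R_k(u)\|&\leq\|v^*uv-R_{2k}(u)\|+\|R_{2k}(u)-u\|+\|u-R_k(u)\|\\
&\leq\frac\pi k+\frac1{4k}+\frac1{2k}<\frac4k\leq2\sin(\pi/k).
\end{align*}
So $T_{2k}$ is a quotient of $T_k$, and we obtain a sequence
\[
T_8\to T_{16}\to T_{32}\to\cdots
\]
of semiprojective algebras. A pair of commuting unitaries satisfies all the relations. Conversely, $\|v^*uv-u\|\leq7/k$ in $T_k$, so a pair which satisfies all the relations commutes. The limit is therefore $C(\T^2)$.

\smallskip
\noindent{\bf Step 3. The projective plane and the Klein bottle.}
Let $Y$ be $S^2$ or $\T^2$, and let $(P_n)$ be the sequence of Step 1 or Step 2. The connecting maps commute with $\sigma$, so
\[
C(Y)\rtimes\Z_2=\varinjlim\,P_n\rtimes\Z_2.
\]
On $S^2$ the action is the antipodal map, and on $\T^2$ it is $(z,w)\mapsto(\bar z,-w)$. Both actions are free, and the quotient $X$ is the projective plane or the Klein bottle.

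The projection $p=(1+s)/2$ is therefore full in $C(Y)\rtimes\Z_2$, and its corner is $C(X)$. Since the algebras are unital, $p$ is already full in $P_n\rtimes\Z_2$ for all large $n$. For these $n$ the corners $p(P_n\rtimes\Z_2)p$ are semiprojective, by Proposition \ref{cross} and (S2). The maps between them are surjective, and their limit is $C(X)$. This completes the proof. \qed

\section{Further members of the class of inductive limits of semiprojective C*-algebras}

\begin{corollary}
Every unital homogeneous C*-algebra whose spectrum is one of the four surfaces of Theorem \ref{main} is an inductive limit of semiprojective C*-algebras. In particular this holds for the rational rotation algebras.
\end{corollary}

\begin{proof}
As $H^3(X;\Z)=0$, such an algebra has the form $pM_r(C(X))p$ with $p$ a full projection. Lift $p$ to a full projection at a finite stage of the decomposition of $C(X)$, and apply (S2).
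\end{proof}

\begin{corollary}
The algebra $C_0(\R^2)$ is an inductive limit of semiprojective C*-algebras. So is $C(X)$, whenever the compact metrizable space $X$ is homotopy equivalent to a finite wedge of circles and copies of the four surfaces. This includes every simply connected finite complex of dimension two.
\end{corollary}

\begin{proof}
Let $Y$ be a circle or one of the four surfaces, and fix $y_0\in Y$. Write $C(Y)=\varinjlim P_n$ with each $P_n$ unital and semiprojective and with unital connecting maps. Let $I_n$ be the kernel of the character of $P_n$ given by $y_0$. Then $P_n$ is the unitization of $I_n$, so $I_n$ is semiprojective by (S3), and $C_0(Y\setminus\{y_0\})=\varinjlim I_n$. For $Y=S^2$ this is the first assertion.

The algebra of a finite wedge is the unitization of a finite direct sum of algebras $C_0(Y\setminus\{y_0\})$, so (S3) applies again. By \cite{thi}, a separable C*-algebra homotopy equivalent to an inductive limit of semiprojective C*-algebras is itself such a limit. Finally, a simply connected finite complex of dimension two is homotopy equivalent to a finite wedge of two-spheres.
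\end{proof}

We do not know whether Theorem \ref{main} holds for closed surfaces of negative Euler characteristic, or for $S^3$ or $\T^3$. In the two cases treated above, the variations force a critical functional to live on a quotient where the inequality is an equality, and this quotient can be analysed. We have not found presentations with this property for the other spaces.

\end{document}
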